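\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{{\bf Z}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\R}{{\bf R}}
\newcommand{\Zp}{\Z_{(p)}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\af}{{\mathfrak a}}
\newcommand{\bfr}{{\mathfrak b}}
\newcommand{\Cl}{{\rm Cl}}
\newcommand{\Dr}{{\rm D}}
\newcommand{\Kr}{{\rm K}}
\newcommand{\Gr}{{\rm G}}
\newcommand{\Hr}{{\rm H}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ind}{{\rm Ind}}
\newcommand{\Pic}{{\rm Pic}}
\newcommand{\Spec}{{\rm Spec}}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}

\begin{document}

\title[Galois modules and Kummer theory]{Galois modules, ideal class groups\\ and Kummer theory}
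\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pappas proved that the obstruction to a virtual normal integral basis for the coherent cohomology of an unramified Galois cover of a projective scheme over $\Z$ is controlled by Bernoulli numbers and by the even $\Kr$-groups of $\Z$. We give a short proof that uses neither cubic structures nor multiextensions. We lift the obstruction to a Kummer class, which is polynomial in the character for dimension reasons and is unramified by a computation with the group logarithm. The annihilators we obtain divide those of Pappas.
\end{abstract}
\maketitle

\centerline{\sc Contents}
\noindent \S 1. Introduction\\
\S 2. Torsors\\
\S 3. The Kummer class of the determinant of cohomology\\
\S 4. The group logarithm\\
\S 5. Differences and ideal class groups\\
\S 6. Galois module structure

\section{Introduction}

An unramified Galois cover of projective schemes over $\Z$, with group $G$, gives rise to Euler characteristics in the class group of $\Z[G]$. In [P2], Pappas bounded their orders in terms of the arithmetic of cyclotomic fields. The purpose of this paper is to give a short proof of his theorem, with somewhat better bounds.

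Throughout, $G$ is a finite group, $Y$ is a projective flat $\Z$-scheme whose fibers have dimension at most $d$, and $\pi:X\to Y$ is a $G$-torsor. We do not assume that $Y$ is regular, reduced or connected. Let $\F$ be a $G$-equivariant coherent sheaf on $X$. By Chinburg [C], $\R\Gamma(X,\F)$ is a perfect complex of $\Z[G]$-modules. It therefore has a class
$$
\bar\chi^P(\F)\in \Cl(\Z[G])=\Kr_0(\Z[G])/\langle[\Z[G]]\rangle ,
$$
which vanishes exactly when $\R\Gamma(X,\F)$ is represented by a bounded complex of finitely generated free modules. For a ring of algebraic integers this is the classical stable obstruction to a normal integral basis. The kernel subgroup $\Dr(\Z[G])$ consists of the classes that become trivial over a maximal order $\M\supset\Z[G]$. It does not depend on $\M$.

We now define the annihilators. Let $G_p$ be a Sylow $p$-subgroup of $G$, and let $h_p^+$ be the class number of $\Q(\zeta_p+\zeta_p^{-1})$. For even $k\geq 2$, let $e(k)$ be the numerator of $B_k/k$, where $B_k$ is the Bernoulli number. For odd $k\geq 3$, let $e(k)$ be the largest divisor of $\#\Kr_{2k-2}(\Z)$ composed of primes $p$ with $p\mid h_p^+$. For odd $p$, let $C_p^{(i)}$ be the $\omega^i$-eigenspace of the $p$-part of the class group of $\Q(\zeta_p)$, where $\omega$ is the Teichm\"uller character. Let $s_p(n)$ be the number of integers $k$ with $2\leq k\leq n$ and $C_p^{(1-k)}\neq 0$, and put $s_2(n)=0$. Set
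$$
M_n(G)=\prod_{k=2}^n\ \prod_{p\mid e(k)}\#G_p\ ,\qquad
m_n(G)=\prod_p \exp(G_p)^{s_p(n)},
$$
where $\exp$ denotes the exponent of a group. The first number is the one used in [P2]. The second divides it (Lemma \ref{divides}).

\begin{thm}\label{main1}
a) The class $m_{d+1}(G)\cdot\bar\chi^P(\F)$ lies in $\Dr(\Z[G])$.

b) If the Sylow subgroups of $G$ are abelian, then $m_{d+1}(G)\cdot\bar\chi^P(\F)=0$.

In particular, both statements hold with $M_{d+1}(G)$ in place of $m_{d+1}(G)$.
\end{thm}

This contains Theorem 1.1 of [P2], whose part (b) has an additional factor $\gcd(2,\#G)$. The two companion theorems of [P2] follow with little extra work, and without the multiples that occur there.

\begin{thm}\label{main2}
If $p\nmid h_p^+$ for every prime $p$ dividing $\#G$, then $\bar\chi^P(\F)$ lies in $\Dr(\Z[G])$.
\end{thm}

For abelian $G$, the sheaf $\pi_*\O_X$ is a line bundle on $Y\times\Spec(\Z[G])$. We call $\pi$ {\sl generically of Albanese type} if, over $\Q$, this line bundle is the pull-back of a line bundle $\PP$ on $Y\times B$ along a homomorphism $\lambda:\Spec(\Q[G])\to B$ to a connected commutative algebraic group over $\Q$. This is so whenever $X\to Y$ or $X_\Q\to Y_\Q$ is of Albanese type in the sense of [P2].

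\begin{thm}\label{main3}
If $G$ is abelian and $\pi$ is generically of Albanese type, then $\bar\chi^P(\F)=0$.
\end{thm}

Pappas treated arithmetic surfaces in [P1]. His proof in arbitrary dimension ([P2]; see also [P3], [P4]) starts from Ducrot's theorem [Du] that the determinant of cohomology carries a $(d+2)$-cubic structure. This is a trivialization of a certain line bundle, subject to symmetry and cocycle conditions. He converts cubic structures into multiextensions, interprets these in the derived category of fppf sheaves, and classifies them by computing the \'etale cohomology of powers of $\mu_{p^m}$ over $\Z$. We know of no other proof. The later Riemann--Roch methods of [CPT2] and [P5] reach non-abelian Sylow subgroups, which part (b) above does not. However, [CPT2] concerns $d=1$, and in higher dimension [P5] gives a different conclusion, in terms of eigenspaces of Adams operations.

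Our proof uses none of this machinery. For an abelian $p$-group it has three steps.

1) In $\Kr_0(Y)$, a power $q$ of $p$ is a multiple of $[\pi_*\O_X]$. Hence the $q$-th power of the determinant of cohomology of a bundle depends only on its pull-back to $X$. This yields an ideal $\af$ of class $\bar\chi^P(\F)$, together with a generator $a$ of $\af^q$. Modulo $q$-th powers, the $(d+2)$-th difference of $a$ is trivial. This is an equality in an abelian group and follows from an equality in $\Kr_0$, so no symmetry or cocycle conditions arise.

2) The group logarithm turns this equality into a linear congruence. Comparing coefficients shows that, after $q$ is enlarged, $a$ is a $q$-th power in $W[G]$, where $W$ is the ring of Witt vectors of $\overline{\bf F}_p$.

3) The $q$-th roots of the character values of $a$ therefore generate unramified extensions of $\Q(\zeta_q)$. These depend polynomially on the character, and a leading term of degree $k$ can be nonzero only if $C_p^{(1-k)}\neq 0$.

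Several ingredients are borrowed. The use of the determinant of cohomology, the difference operators $\Theta_n$ with the descending induction on $n$, and Lemma \ref{divides} come from [P2]. The reduction to abelian $p$-groups is a variant of the one in [P1]. Lemma \ref{nilp} is a form of the standard nilpotence of classes of rank zero; its relevance to Galois structure is discussed in the introduction of [CPT1]. The group logarithm is due to Taylor and to Oliver ([Ta], [Ol]), and Lemma \ref{log} is an easy abelian case of their theory. We include proofs of all of these. What we believe to be new is the Kummer class of step 1 and the use of the logarithm in step 2. We quote only the basic properties of determinants [KM] and classical facts about cyclotomic fields and group rings, which are stated where they are used.

Section 2 contains preliminaries. The three steps are carried out in \S\S 3, 4 and 5, and the theorems are deduced in \S 6.

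\section{Torsors}

\subsection{} We write $\Kr_0$ and $\Gr_0$ for the Grothendieck groups of vector bundles and of coherent sheaves.

\begin{lemma}\label{nilp}
Let $Z$ be projective over a Noetherian ring. Suppose that all closed points of $Z$ lie in a closed subset $T$ of dimension $<n$. If $E_1,\ldots,E_n$ are vector bundles of constant ranks $r_1,\ldots,r_n$, then $\prod_i([E_i]-r_i)=0$ in $\Kr_0(Z)$.
\end{lemma}

\begin{proof}
Let $\Sigma$ be a finite set of closed points. By Serre's vanishing theorem, for large $j$ there are maps $\O(-j)^{r_i}\to E_i$ and $\O(-j)^{r_i}\to\O^{r_i}$ that are isomorphisms near $\Sigma$. The direct sum of these two-term complexes, suitably shifted, is a complex $N_i$ of class $[E_i]-r_i$ that is exact near $\Sigma$.

Put $T_0=T$. Choose $N_i$ using a set $\Sigma$ that meets every irreducible component of $T_{i-1}$, and let $T_i\subset T_{i-1}$ be the closed subset where $N_i$ is not exact. The dimension drops at each step, so $T_n$ is empty. A bounded complex of vector bundles is locally contractible wherever it is exact. Thus $N_1\otimes\cdots\otimes N_n$ is exact at all points of $T$, hence everywhere, and its class is zero.
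\end{proof}

\subsection{}\label{change} Put $\A=\pi_*\O_X$. By descent, $\F=\pi^*F$ for a coherent sheaf $F$ on $Y$. We write $c_\pi(F)=\bar\chi^P(\pi^*F)$; this is the class of $\R\Gamma(Y,\A\otimes F)$. We obtain a homomorphism
$$
c_\pi:\Gr_0(Y)\to\Cl(\Z[G]).
$$
Every $F$ is a quotient of a vector bundle, and both the bundle and the kernel are flat over $\Z$. So $\Gr_0(Y)$ is generated by $\Z$-flat sheaves.

If $\pi'$ is the push-out of $\pi$ along a homomorphism $G\to G'$, then $\pi'_*\O\simeq\Z[G']\otimes_{\Z[G]}\A$. Since $\A$ is locally projective over $\O_Y[G]$, an affine \v Cech complex of $\A\otimes F$ consists of flat $\Z[G]$-modules when $F$ is $\Z$-flat. Hence $c_{\pi'}$ is $c_\pi$ followed by extension of scalars to $\Z[G']$.

For a subgroup $H\subset G$, factor $\pi$ as
$$
X\xrightarrow{\ \pi_H\ }X/H\xrightarrow{\ \rho\ }Y.
$$
Then $\pi_H$ is an $H$-torsor, and $X/H$ satisfies the same hypotheses as $Y$. The restriction of $c_\pi(F)$ to $H$ is $c_{\pi_H}(\rho^*F)$. The pull-back of $\pi$ along $\rho$ is the push-out of $\pi_H$ to $G$, so
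$$
c_\pi\circ\rho_*=\Ind_H^G\circ c_{\pi_H}.
$$

\begin{lemma}\label{sylow}
The image of $c_\pi$ is killed by $(\#G)^{d+2}$. It is contained in the sum of the images of the maps $\Ind_{G_p}^G\circ c_{\pi_{G_p}}$, for $p\mid\#G$.
\end{lemma}

\begin{proof}
As $\dim Y\leq d+1$, Lemma \ref{nilp} gives
\begin{equation}\label{rank}
([\rho_*\O_{X/H}]-[G:H])^{d+2}=0\quad\text{in }\Kr_0(Y).
\end{equation}
So $[G:H]^{d+2}$ is a multiple of $[\rho_*\O_{X/H}]$. By the projection formula, $[G:H]^{d+2}\,\Gr_0(Y)\subset\rho_*\Gr_0(X/H)$. Taking $H=1$ gives the first claim, because $\Cl(\Z)=0$. The second follows because, for $G\neq 1$, the indices $[G:G_p]$ have no common factor.
\end{proof}

\subsection{}\label{Lchi} Suppose that $G$ is abelian. Let $S$ be a Noetherian scheme and put $Y_S=Y\times S$. We use the same symbol for a sheaf on $Y$ and for its pull-back to $Y_S$. For a character $\chi:G\to\Gamma(S,\O_S)^*$, consider the sheaf
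$$
L_\chi=\{s\in\A\ |\ gs=\chi(g)s\ \text{ for all }g\in G\}
$$
on $Y_S$. It is a line bundle whose formation commutes with base change, and multiplication in $\A$ gives isomorphisms
\begin{equation}\label{mult}
L_{\chi'}\otimes L_{\chi}\iso L_{\chi\chi'},\qquad L_\chi\otimes\A\iso\A.
\end{equation}
For $S=\Spec(\Z[G])$ and the tautological character $\chi_u$, the map $s\mapsto\sum_g gs\otimes g^{-1}$ is an isomorphism of $\O_Y[G]$-modules $\A\to L_{\chi_u}$.

All these assertions can be checked after the faithfully flat pull-back to $X$. There $\A$ becomes the algebra of functions on $G$, and $L_\chi$ is generated by the invertible function $\chi$.

\section{The Kummer class of the determinant of cohomology}

In \S\S 3--5, $G$ is an abelian $p$-group and $F$ is a fixed $\Z$-flat coherent sheaf on $Y$.

\subsection{} Let $h:Y_S\to S$ be the projection. For a vector bundle $E$ on $Y_S$, consider the line bundle
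$$
\delta(E)=\det\R h_*(F\otimes E)
$$
on $S$. We use the following properties ([KM], Ch.~I). The line bundle $\delta(E)$ is functorial for isomorphisms, and a short exact sequence $0\to E'\to E\to E''\to 0$ gives a natural isomorphism $\delta(E)\simeq\delta(E')\otimes\delta(E'')$. These data commute with arbitrary base change. For a $3\times 3$ diagram with short exact rows and columns, the two resulting decompositions of $\delta$ of the central term agree up to a locally constant sign.

By (\ref{rank}) with $H=1$, there are a power $q$ of $p$ and vector bundles $V_+$, $V_-$ on $Y$ such that $q=[\A\otimes V_+]-[\A\otimes V_-]$ in $\Kr_0(Y)$. This means that, in the free abelian group on the isomorphism classes of vector bundles,
$$
q\,(\O_Y)-(\A\otimes V_+)+(\A\otimes V_-)=\sum_j\pm\big((V_j)-(V_j')-(V_j'')\big)
$$
for finitely many exact sequences $0\to V_j'\to V_j\to V_j''\to 0$ on $Y$. Fix these sequences, a pairing of the terms that cancel in this identity, and an isomorphism between the two members of each pair. Tensoring these fixed data with $E$ and applying $\delta$, we get an isomorphism
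$$
\tau_E:\ \delta(E)^{\otimes q}\iso\delta(E\otimes\A\otimes V_+)\otimes\delta(E\otimes\A\otimes V_-)^{-1}.
$$
It is natural for isomorphisms of $E$ and commutes with base change. It is also compatible, up to sign, with short exact sequences in $E$. Indeed, the tensor product of such a sequence with one of the fixed sequences is a $3\times 3$ diagram.

The isomorphism $L_\chi\otimes\A\simeq\A$ of (\ref{mult}) identifies the targets of $\tau_{E\otimes L_\chi}$ and $\tau_E$. We can therefore define
$$
t_\chi(E)=\tau_E^{-1}\circ\tau_{E\otimes L_\chi}:\ \delta(E\otimes L_\chi)^{\otimes q}\iso\delta(E)^{\otimes q}.
$$
By {\sl enlarging $q$} we will mean replacing $q$ by $qr$, for a power $r$ of $p$, and replacing every $t_\chi(E)$ by its $r$-th tensor power. If $p=2$ we do this now with $r=2$, which removes the signs.

\subsection{} Recall that the flat cohomology group $\Hr^1(S,\mu_q)$ is the group of isomorphism classes of pairs $(P,t)$, where $P$ is a line bundle on $S$ and $t:P^{\otimes q}\iso\O_S$. We write this group additively. If $S$ is the spectrum of a local ring $R$, it equals $R^*/R^{*q}$: choose a basis $e$ of $P$, and send $(P,t)$ to the unit $a$ with $t(a\,e^{\otimes q})=1$. Define
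$$
\kappa_\chi(E)=\big(\delta(E\otimes L_\chi)\otimes\delta(E)^{-1},\ t_\chi(E)\big)\in\Hr^1(S,\mu_q),
\qquad \kappa(\chi)=\kappa_\chi(\O).
$$
These classes commute with base change.

\begin{lemma}\label{cocycle}
a) The map $E\mapsto\kappa_\chi(E)$ defines a homomorphism $\Kr_0(Y_S)\to\Hr^1(S,\mu_q)$.

b) We have $\kappa(\chi\chi')-\kappa(\chi')=\kappa_\chi(L_{\chi'})$. In particular, $\kappa(1)=0$.
\end{lemma}

\begin{proof}
a) Like $\tau_E$, the isomorphism $t_\chi(E)$ is compatible with short exact sequences up to sign. For odd $p$, a sign is a $q$-th power and does not affect the class. For $p=2$, the signs have been removed.

b) Multiplication in $\A$ is associative, so the two isomorphisms $L_{\chi'}\otimes L_\chi\otimes\A\to\A$ obtained from (\ref{mult}) agree. By the naturality of $\tau$, the identification $L_{\chi'}\otimes L_\chi= L_{\chi\chi'}$ then gives $t_{\chi\chi'}(\O)=t_{\chi'}(\O)\circ t_\chi(L_{\chi'})$.
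\end{proof}

The $n$-th difference of $\kappa$ is
$$
\Theta_n\kappa(\chi_1,\ldots,\chi_n)=\sum_{J\subset\{1,\ldots,n\}}(-1)^{n-\#J}\,\kappa\Big(\prod_{i\in J}\chi_i\Big).
$$
Lemma \ref{cocycle} and (\ref{mult}) give
\begin{equation}\label{key}
\Theta_{n+1}\kappa(\chi,\chi_1,\ldots,\chi_n)=\kappa_\chi\Big(\prod_{i=1}^n([L_{\chi_i}]-1)\Big).
\end{equation}
If $S$ is local, the closed points of $Y_S$ lie in the closed fiber, which has dimension at most $d$. So Lemma \ref{nilp} shows that
\begin{equation}\label{poly}
\Theta_{d+2}\kappa=0\qquad\text{whenever $S$ is local.}
\end{equation}

\subsection{} We now restate this in terms of group rings. For $J\subset\{1,\ldots,n\}$, let $\iota_J:G\to G^n$ send $g$ to the element with coordinates $g$ in $J$ and $1$ elsewhere. For a unit $a$ of a commutative group ring $R[G]$, put
$$
\Theta_n(a)=\prod_J\iota_J(a)^{(-1)^{n-\#J}}\in R[G^n]^*.
$$
An invertible fractional ideal $\af$ of $\Z[G]$ is {\sl prime to $p$} if $\af\,\Zp=\Zp[G]$.

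\begin{prop}\label{ideal}
The class $c_\pi(F)$ is represented by an invertible fractional ideal $\af$, prime to $p$, such that $\af^q=a\,\Z[G]$ for a unit $a\in\Zp[G]^*$ with the following properties.

i) The augmentation of $a$ is $1$. For every character $\chi$ with values in a Noetherian local $\Zp$-algebra, $\chi(a)$ represents $\kappa(\chi)$.

ii) The unit $\Theta_{d+2}(a)$ is a $q$-th power in $\Zp[G^{d+2}]^*$.
\end{prop}

\begin{proof}
Let $(P,t)$ be the pair that defines $\kappa(\chi_u)$ over $S=\Spec(\Z[G])$. As $S$ is connected and of dimension one, the determinant identifies $\Cl(\Z[G])$ with $\Pic(S)$. The line bundle $\delta(\O)$ comes from $\Z$ and is therefore trivial. By \S\ref{Lchi}, $P$ has class $c_\pi(F)$.

The ring $\Zp[G]$ is local, so $P\otimes\Zp$ has a basis $e$. Define $\af$ and $a$ by $P=\af\, e$ and $t(a\,e^{\otimes q})=1$. Then $\af^q=a\,\Z[G]$, and $\chi(a)$ represents $\kappa(\chi)$ by base change. Since $\kappa(1)=0$, the augmentation of $a$ is a $q$-th power. We make it equal to $1$ by multiplying $e$ by an element of $\Zp^*$. For (ii), apply (\ref{poly}) to the local ring $\Zp[G^{d+2}]$ and the characters $\iota_{\{1\}},\ldots,\iota_{\{d+2\}}$.
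\end{proof}

Enlarging $q$ to $qr$ leaves $\af$ unchanged and replaces $a$ by $a^r$.

\section{The group logarithm}

\subsection{} Let $W$ be the ring of Witt vectors of $\overline{\bf F}_p$, and let $\sigma$ be its Frobenius. Suppose that $R$ is a $p$-adically complete commutative ring without $p$-torsion, with an endomorphism $\phi$ such that $\phi(x)\equiv x^p \bmod pR$. Then
$$
\ell(u)=\frac1p\log\frac{u^p}{\phi(u)}
$$
defines a homomorphism $\ell:R^*\to R$, which is functorial in $(R,\phi)$. We apply this to $W[G]$ and $W[G^n]$, with $\phi(\sum x_g\,g)=\sum\sigma(x_g)\,g^p$. Let $I$ be the augmentation ideal of the local ring $W[G]$.

\begin{lemma}\label{log}
The homomorphism $\ell:1+I\to I$ is surjective, and every element of its kernel has $p$-power order.
\end{lemma}

\begin{proof}
Choose generators $g_1,\ldots,g_s$ of $G$. Map $R=W[[T_1,\ldots,T_s]]$ onto $W[G]$ by $T_i\mapsto g_i-1$, and lift $\phi$ by setting $\phi(T_i)=(1+T_i)^p-1$. The ideal $\tilde I=(T_1,\ldots,T_s)$ maps onto $I$. For $k\geq 1$ and $x\in\tilde I^k$, we have $\phi(x)\equiv p^k\sigma(x) \bmod\tilde I^{k+1}$, where $\sigma$ acts on the coefficients. Hence
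$$
\ell(1+x)\equiv x-p^{k-1}\sigma(x)\mod\tilde I^{k+1}.
$$
The operator $1-p^{k-1}\sigma$ is surjective on $W$, because it is surjective on $W/pW=\overline{\bf F}_p$. Successive approximation gives $\ell(1+\tilde I)=\tilde I$, and so $\ell(1+I)=I$.

Suppose that $z\in 1+I$ and $\ell(z)=0$, and put $y=z^p$. Then $y^p/\phi(y)$ has logarithm zero and lies in $1+p^2W[G]$, where $\log$ is injective. Thus $\phi(y)=y^p$. If $p^j$ kills $G$, then $\phi^j(I)=0$, and so $y^{p^j}=\phi^j(y)=1$.
\end{proof}

\begin{prop}\label{local}
Let $a\in 1+I$. Suppose that $\Theta_n(a)$ is a $q$-th power in $W[G^n]^*$ for some $n\geq 1$. Then $a=z\,v^q$, where $v\in 1+I$ and $z$ has $p$-power order.
\end{prop}

\begin{proof}
Write $\ell(a)=\sum_{g\neq 1}x_g(g-1)$. By hypothesis,
$$
\sum_J(-1)^{n-\#J}\,\iota_J(\ell(a))=\ell(\Theta_n(a))\in q\,W[G^n].
$$
For $g\neq 1$, the coefficient of $(g,\ldots,g)$ on the left is $x_g$, since only $J=\{1,\ldots,n\}$ contributes. So $\ell(a)\in qI$. By Lemma \ref{log}, $\ell(a)=\ell(v^q)$ for some $v\in 1+I$, and $a/v^q$ has $p$-power order.
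\end{proof}

\section{Differences and ideal class groups}

\subsection{}\label{cyclo} Let $C_q$ be the $p$-part of the class group of $\Q(\zeta_q)$. For odd $p$, let $\Delta$ be the subgroup of order $p-1$ of $\Gal(\Q(\zeta_q)/\Q)$. A superscript $(i)$ denotes the eigenspace on which $\Delta$ acts by $\omega^i$. We need the following classical facts.

i) If $p=2$, then $C_q=0$ ([W], Theorem 10.4).

ii) If $p$ is odd, the norm identifies $C_p$ with the coinvariants of $C_q$ under the $p$-group $\Gal(\Q(\zeta_q)/\Q(\zeta_p))$ ([W], Proposition 13.22). By Nakayama's lemma, $C_p^{(i)}=0$ implies $C_q^{(i)}=0$.

iii) If $p$ is odd, then $C_p^{(0)}=C_p^{(1)}=0$ ([W], Proposition 6.16).

\begin{lemma}\label{divides}
If $p$ is odd, $k\geq 2$ and $C_p^{(1-k)}\neq 0$, then $p\mid e(k)$. Hence $m_n$ divides $M_n$ for every finite group.
\end{lemma}

\begin{proof}
Suppose that $k$ is even. By (iii), $k\equiv k_0 \bmod (p-1)$ with $2\leq k_0\leq p-3$. Herbrand's theorem gives $p\mid B_{k_0}$, and Kummer's congruence gives $B_k/k\equiv B_{k_0}/k_0 \bmod p$ ([W], Theorem 6.17 and Corollary 5.14).

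Suppose that $k$ is odd. Then $1-k$ is even, so $p\mid h_p^+$. The group $\Kr_{2k-2}(\Z)\otimes\Z_p$ surjects onto $\Hr^2(\Z[1/p],\Z_p(k))$ by [DF], and the reduction of the latter group modulo $p$ is $(C_p/p)^{(1-k)}$ by [Ku], Lemma 1.2. So $p$ divides $\#\Kr_{2k-2}(\Z)$.
\end{proof}

\subsection{}\label{setup} Let $\af$ and $a$ be as in Proposition \ref{ideal}. By Proposition \ref{local}, we can enlarge $q$ so that
$$
a=v^q\quad\text{with }v\in W[G]^*,
$$
and so that $q>2$ and $q$ kills $G$. Put $K=\Q(\zeta_q)$ and $\hat G=\Hom(G,K^*)$. From now on we regard $\kappa$ as the map
$$
\kappa:\hat G\to K^*/K^{*q},\qquad\chi\mapsto\chi(a).
$$
Since $p$ is totally ramified in $K$, the ring $\breve K=K\otimes_\Q W[1/p]$ is a discretely valued field with uniformizer $1-\zeta_q$. Inside $\breve K$ we have $K\cap W=\Zp$.

Let $U\subset K^*/K^{*q}$ be the group of classes $x$ for which $K(x^{1/q})/K$ is everywhere unramified. Kummer theory and class field theory give a Galois-equivariant isomorphism $U\simeq\Hom(C_q,\mu_q)$. By \S\ref{cyclo}, we have $U=0$ for $p=2$, while for odd $p$
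\begin{equation}\label{eigen}
C_p^{(1-k)}=0\quad\Longrightarrow\quad U^{(k)}=0.
\end{equation}

\begin{lemma}\label{unram}
The map $\kappa$ takes its values in $U$.
\end{lemma}

\begin{proof}
The extension $K(\chi(a)^{1/q})=K(\chi(v))$ lies in $\breve K$, so it is unramified above $p$. It is unramified at the other finite primes because $\chi(a)$ generates the $q$-th power of a fractional ideal. Finally, $K$ has no real places.
\end{proof}

\begin{lemma}\label{principal}
Let $\bfr$ be an invertible fractional ideal of $\Z[G]$, prime to $p$, with $\bfr^q=b\,\Z[G]$. Suppose that $b=w^q$ with $w\in W[G]^*$, and that $\chi(b)\in K^{*q}$ for all $\chi\in\hat G$. Then $\bfr$ is principal.
\end{lemma}

\begin{proof}
Since $\mu_q\subset K$, every $q$-th root of $\chi(b)$ in $\breve K$ lies in $K$. Thus $\chi(w)\in K$ for all $\chi$. By Fourier inversion, the coefficients of $w$ lie in $K\cap W=\Zp$. So $\bfr$ and $w\,\Z[G]$ are fractional ideals, prime to $p$, with the same $q$-th power. They agree over $\Zp$. They also agree over $\Z[1/p]$, because $\Z[1/p][G]$ is a product of Dedekind domains. Hence they are equal.
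\end{proof}

\begin{prop}\label{abelian}
If $n\geq 1$ and $\Theta_{n+1}\kappa=0$ on $\hat G^{n+1}$, then $m_n(G)\cdot c_\pi(F)=0$. In particular, $m_{d+1}(G)\cdot c_\pi(F)=0$.
\end{prop}

\begin{proof}
By Lemma \ref{principal}, applied to $\af^{m_n(G)}$, it is enough to show that $m_n(G)\,\kappa=0$. For $p=2$ this is clear, since $U=0$. Let $p$ be odd.

Suppose that $m\,\Theta_{k+1}\kappa=0$ for some integers $m$, $k\geq 1$, and put $f=m\,\Theta_k\kappa$. The function $f$ is symmetric, and
$$
f(\chi\chi',\ldots)-f(\chi,\ldots)-f(\chi',\ldots)=m\,\Theta_{k+1}\kappa(\chi,\chi',\ldots)=0.
$$
So $f$ is a homomorphism in each of its $k$ variables. In particular, it is killed by $\exp(G)$. Since $a$ has rational coefficients, we have $\gamma\kappa(\chi)=\kappa(\chi^{\omega(\gamma)})$ for $\gamma\in\Delta$. Therefore
$$
\gamma f(\chi_1,\ldots,\chi_k)=f(\chi_1^{\omega(\gamma)},\ldots,\chi_k^{\omega(\gamma)})=\omega(\gamma)^k f(\chi_1,\ldots,\chi_k).
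$$
By Lemma \ref{unram}, $f$ takes its values in $U^{(k)}$. By (\ref{eigen}), $f$ is already zero if $C_p^{(1-k)}=0$.

Apply this for $k=n,n-1,\ldots,1$, starting with $m=1$ and multiplying $m$ by $\exp(G)$ whenever $C_p^{(1-k)}\neq 0$. As $C_p^{(0)}=0$, this happens $s_p(n)$ times. As $\Theta_1\kappa=\kappa$, we end with $m_n(G)\,\kappa=0$. The last assertion follows from (\ref{poly}) with $S=\Spec(K)$.
\end{proof}

\section{Galois module structure}

We return to an arbitrary finite group $G$.

\subsection{} {\sc Proof of Theorem \ref{main1} (b).} The group $\Gr_0(X/G_p)$ is generated by $\Z$-flat sheaves. So Proposition \ref{abelian} shows that $m_{d+1}(G_p)$ kills the image of $c_{\pi_{G_p}}$. Since $m_{d+1}(G_p)$ divides $m_{d+1}(G)$, the result follows from Lemma \ref{sylow}. \qed

\subsection{} For part (a) we use three standard facts about group rings.

i) Induction from a subgroup $H$ maps $\Dr(\Z[H])$ into $\Dr(\Z[G])$ ([Fr], II \S 3).

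ii) The locally free class group of a maximal order in $\Q[G]$ is a quotient of the product of the narrow class groups of the centers of the simple factors of $\Q[G]$ ([Re], Theorem 35.14).

iii) If $G$ is a $p$-group with $p$ odd, every irreducible complex character $\theta$ of $G$ is induced from a linear character $\psi$ of a subgroup, with $\Q(\psi)=\Q(\theta)$ ([Ro]; see also [Fo]).

\begin{lemma}\label{kernel}
Let $G$ be a $p$-group, and let $x\in\Cl(\Z[G])$ have $p$-power order. If $p=2$, then $x\in\Dr(\Z[G])$. If $p$ is odd, the same is true provided that $\Z[\psi]\otimes_{\Z[H]}x=0$ in $\Cl(\Z[\psi])$ for every linear character $\psi$ of every subgroup $H$.
\end{lemma}

\begin{proof}
Let $p=2$. The centers in (ii) are subfields of $\Q(\zeta_q)$, for a power $q\geq 4$ of $2$. Since $2$ is totally ramified in $\Q(\zeta_q)$, a quadratic extension of such a subfield that is unramified at all finite primes would give an unramified quadratic extension of $\Q(\zeta_q)$. As $C_q=0$, there is none. So the narrow class groups in (ii) have odd order, and $x$ maps to zero.

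Let $p$ be odd. Choose one $\theta$ in each Galois orbit, and choose $H$ and $\psi$ for it as in (iii). The free $\Z[\psi]$-modules $\Z[\psi]\otimes_{\Z[H]}\Z[G]$ identify $\Q[G]$ with $\prod_\theta{\rm Mat}_{\theta(1)}(\Q(\psi))$. They also embed $\Z[G]$ in the maximal order $\M=\prod_\theta{\rm Mat}_{\theta(1)}(\Z[\psi])$. By Morita equivalence, the components of the image of $x$ in the class group of $\M$ are the classes $\Z[\psi]\otimes_{\Z[H]}x$.
\end{proof}

\noindent{\sc Proof of Theorem \ref{main1} (a).} By Lemma \ref{sylow} and (i), we may assume that $G$ is a $p$-group. Then $c_\pi(F)$ has $p$-power order, again by Lemma \ref{sylow}. By \S\ref{change}, the class $\Z[\psi]\otimes_{\Z[H]}c_\pi(F)$ is the image of an Euler characteristic of the cyclic torsor $X/\ker\psi\to X/H$. By part (b), it is killed by $m_{d+1}(H/\ker\psi)$, which divides $m_{d+1}(G)$. Now apply Lemma \ref{kernel} to $x=m_{d+1}(G)\cdot c_\pi(F)$. The last sentence of the theorem follows from Lemma \ref{divides}. \qed

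\subsection{} {\sc Proof of Theorem \ref{main2}.} By the reduction just made, it is enough to treat the situation of \S\ref{setup}, with $p$ odd and $p\nmid h_p^+$, and to show that $\psi(\af)$ is a principal fractional ideal of $\Z[\psi]$ for every $\psi\in\hat G$.

The even eigenspaces of $C_p$ vanish. By (\ref{eigen}), complex conjugation acts trivially on $U$, so $\kappa(\chi^{-1})=\kappa(\chi)$ for all $\chi$. Let a bar denote the involution induced by $g\mapsto g^{-1}$. Lemma \ref{principal}, with $b=a/\bar a$, shows that $\af/\bar\af$ is principal. So the class of $\psi(\af)$ is fixed by complex conjugation. It also has $p$-power order, and therefore it vanishes by \S\ref{cyclo} (ii). \qed

\subsection{} {\sc Proof of Theorem \ref{main3}.} Write $G=G_p\times G'$. The torsor $\pi_{G_p}$ is a base change of $X/G'\to Y$. Restricting $\lambda$ to the subgroup $\Spec(\Q[G/G'])$, we see that $\pi_{G_p}$ is generically of Albanese type. By Lemma \ref{sylow}, we may therefore assume that we are in the situation of \S\ref{setup}.

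Fix $\chi\in\hat G$. Take $S=B_K$, and put $\xi=\kappa_\chi(\PP)\in\Hr^1(B_K,\mu_q)$. On $B_K\times_K B_K$, with coordinates $(x,y)$, consider the $\mu_q$-torsor
$$
\eta=\xi(x+y)-\xi(x)-\xi(y)+\xi(0).
$$
It is trivial on both axes. In characteristic zero, the geometric fundamental group of a product of connected varieties is the product of their fundamental groups. So $\eta$ is geometrically trivial and comes from $\Spec(K)$. Since it is trivial at the origin, $\eta=0$.

Evaluating at $(\lambda(\chi_1),\lambda(\chi_2))$ gives $\kappa_\chi(([L_{\chi_1}]-1)([L_{\chi_2}]-1))=0$. By (\ref{key}), $\Theta_3\kappa=0$ on $\hat G^3$. Proposition \ref{abelian} now gives $m_2(G)\cdot c_\pi(F)=0$. Finally, $m_2(G)=1$ by Lemma \ref{divides}, because $B_2/2=1/12$. \qed

\end{document}
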